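\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newenvironment{rem}{\medskip\noindent\refstepcounter{lemma}{\sc Remark \thelemma.}\ }{\par\medskip}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\sc #1:}\ }{\hfill$\square$\par\medskip}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\KK}{({\cal K})}

\begin{document}

\centerline{\huge Kummer's congruences and the}
\vskip3truemm
\centerline{\huge Wieferich criterion to every base}
\vskip12mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Let $t\neq0,\pm1$ be a solution of Kummer's congruences modulo $p$. We prove that, for every prime $q$ and all $p$ large in terms of $q$, either $t^{q-1}\equiv1$ mod $p$ or $q^{p-1}\equiv1$ mod $p^2$. Criteria of this kind had been obtained by a separate computation for each base, up to $q=113$. If $t$ has large multiplicative order, we prove more: $X^n-1$ and $X^n-t$ divide the Mirimanoff polynomial $M_{p-k}(X)$ for all bounded $k$ and $n$. This extends the criteria of Skula to every modulus and every exponent.

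\bigskip
\noindent{\bf R\'esum\'e :}
Soit $t\neq0,\pm1$ une solution des congruences de Kummer modulo $p$. Pour tout nombre premier $q$ et tout $p$ assez grand, on montre que $t^{q-1}\equiv1$ mod $p$ ou que $q^{p-1}\equiv1$ mod $p^2$. Si l'ordre de $t$ est assez grand, $X^n-1$ et $X^n-t$ divisent le polyn\^ome de Mirimanoff $M_{p-k}(X)$ pour $k$ et $n$ born\'es.

\bigskip
\noindent{\bf Keywords:} Kummer's congruences, Mirimanoff polynomials, Fermat quotients, Dedekind sums, $K$-theory with coefficients.

\bigskip
\noindent{\bf AMS classification:} Primary 11 R 18, 11 A 07. Secondary 11 B 68, 11 D 41, 11 F 20.

\bigskip
\noindent 1. Kummer systems.\\
1.1. The numbers $c_j(w)$.\\
1.2. The sums $S_j$ and $T_j$.\\
1.3. The system attached to a solution of Kummer's congruences.

\medskip
\noindent 2. Study of a family of determinants.\\
2.1. Reduction to power sums.\\
2.2. The case where $t$ has infinite order.\\
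2.3. The case of roots of unity.

\medskip
\noindent 3. Kummer systems in characteristic zero.\\
3.1. A lemma of G. P\'olya.\\
3.2. Vanishing of the sums $S_j$ and $T_j$.\\
3.3. Description of the solutions.

\medskip
\noindent 4. Applications to cyclotomy.\\
4.1. Return to characteristic $p$.\\
4.2. Harmonic sums, Bernoulli numbers and units.\\
4.3. Link with the equation $(x^p-y^p)/(x-y)=z^p$.

\bigskip
The following conventions hold throughout. The letter $p$ denotes a prime $\geq5$, and $q_p(a)\in\F_p$ is the Fermat quotient $(a^{p-1}-1)/p$. The $B_k$ are the Bernoulli numbers, and
$$M_k(X)=\sum_{i=1}^{p-1}i^{k-1}X^i\in\F_p[X]$$
are the Mirimanoff polynomials. In an algebraically closed field, $\mu_m$ is the group of $m$-th roots of unity. Density means natural density.

\bigskip
\noindent{\bf\large Introduction:}

Kummer showed that a solution of the first case of Fermat's equation of exponent $p$ gives an element $t\in\F_p\setminus\{0,1,-1\}$ such that
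$$B_{p-1-2k}\,M_{2k+1}(t)=0\qquad(1\leq k\leq(p-3)/2).\leqno{\KK}$$
Any such $t$ will be called a {\sl solution of} $\KK$. The theorem of Wiles [22] does not say whether solutions exist. That there are none is a conjecture of Terjanian [20]. M. Karoubi and T. Lambre [10] found the numbers $M_{2k+1}(t)$ as eigenvalues of a matrix of Dennis traces with coefficients, and used them to bound from below the $p$-rank of the class group of $\Q(\zeta_p)$. This led them to the question studied here: what does a solution of $\KK$ imply for $p$ and for the roots of the Mirimanoff polynomials?

The classical answers were stated for Fermat's equation. Wieferich obtained $2^{p-1}\equiv1$ mod $p^2$ in 1909, and Mirimanoff obtained $3^{p-1}\equiv1$ mod $p^2$ in 1910 (see [16]). Frobenius [6] and Pollaczek [14] devised an induction meant to give $q^{p-1}\equiv1$ mod $p^2$ for an arbitrary base $q$. Each step of it depends on the rank of a matrix whose entries are powers of $t$. Granville and Monagan [7] computed enough of these ranks to reach $q=89$, and left the general rank statement as a conjecture. Suzuki [19] reached $q=113$. In the same way Skula [17], Dilcher and Skula [5] and Cik\'anek [4] obtained the vanishing of the sums $\sum1/x$ over the intervals $ap/n<x<(a+1)p/n$, the last author for $n\leq94$ and $p$ large. Recently Bachmann [2] proved that Wieferich's congruence fails for infinitely many primes, and Ogarko [13] that it fails for more than a third of them.

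We prove these criteria for all bases and all moduli, starting from a single solution of $\KK$. The main results are as follows.

\begin{theo}\label{A}
For every prime $q$ there is a number $p_0(q)$ with the following property. If $p>p_0(q)$ and $t\in\F_p$ is a solution of $\KK$ with $t^{q-1}\neq1$, then
$$q^{p-1}\equiv1\pmod{p^2}.$$
\end{theo}

\begin{theo}\label{B}
For every $N\geq1$ there is a number $c(N)$ with the following property. If $t\in\F_p$ is a solution of $\KK$ of multiplicative order greater than $c(N)$, then, for $1\leq k,n\leq N$, each of the polynomials $X^n-1$ and $X^n-t$ divides $M_{p-k}(X)$.
\end{theo}

The second theorem contains several families of criteria.

\begin{cor}\label{Cc}
Suppose that $\KK$ has a solution whose order is large enough in terms of $N$. Then, for $1\leq k,n\leq N$:

\noindent a) $n^{p-1}\equiv1\pmod{p^2}$;

\noindent b) $\sum_{ap/n<x<(a+1)p/n}x^{-k}\equiv0\pmod p$ for $0\leq a<n$;

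\noindent c) $p$ divides $B_{p-k}$ if $k$ is odd and $k\geq3$;

\noindent d) for $A=\Z[\zeta_n]$, the map $K_1(A;\Z/p)\to K_1(A\otimes\Z_p;\Z/p)$ is zero.
\end{cor}

For Fermat's equation, c) is due to Krasner [12], and the case $n=5$ of d) corresponds to the criterion of Z.-H. Sun and Z.-W. Sun on Fibonacci numbers [18].

The theorems apply to an equation more general than Fermat's. It expresses that $x-y\zeta_p$ defines an element of $K_1(\Z[\zeta_p];\Z/p)$, as in [10], 4.1.

\begin{cor}\label{D}
Let $q$ be a prime and $p>p_0(q)$. Let $x,y$ be coprime integers such that $p\nmid xy(x^2-y^2)$ and $(x^p-y^p)/(x-y)$ is a $p$-th power. Then $p$ divides $x^{q-1}-y^{q-1}$, or $p^2$ divides $q^{p-1}-1$.
\end{cor}

The proof avoids the rank conjecture. The congruences $\KK$ say that a certain binary form vanishes identically. The classical induction uses the values of this form at the rational points $m/n$; we use all its derivatives there. The derivative of order $j$ brings in a new matrix. We do not determine the rank of each of these matrices, but we show that in characteristic zero they are invertible for a set of $j$ of density one. The different orders are tied together by a binomial transform, and a nonzero sequence and its binomial transform cannot both be supported on sets of density zero. This disposes of the exceptional orders, including the order $0$.

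These results fall short of Terjanian's conjecture, and they do not settle the rank conjecture of [7]. The constants $p_0(q)$ and $c(N)$ are computable in principle (Remark \ref{eff}), but we give no estimate for them.

\section{Kummer systems.}

In 1.1 we write $\KK$ in terms of derivatives of the hyperbolic cotangent. In 1.2 we define a system of linear equations that makes sense in characteristic zero. In 1.3 we show that a solution of $\KK$ gives a solution of this system.

\subsection{The numbers $c_j(w)$.}

Put
$$C(U)=\frac{U+1}{2(U-1)},\qquad C_j(U)=\Bigl(U\frac{d}{dU}\Bigr)^jC(U)\quad(j\geq0).$$
We have $C(U^{-1})=-C(U)$ and $\sum_{\xi\in\mu_g}C(\xi U)=g\,C(U^g)$. For $w\neq0,1$ put $c_j(w)=C_j(w)$. Put $c_j(1)=B_{j+1}/(j+1)$ for $j$ odd and $c_j(1)=0$ for $j$ even. In characteristic zero we then have
\begin{equation}\label{exp}
C(we^X)=\frac{\delta_w}{X}+\sum_{j\geq0}c_j(w)\frac{X^j}{j!},
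\end{equation}
where $\delta_1=1$ and $\delta_w=0$ for $w\neq1$. Hence, for all $w\neq0$,
\begin{equation}\label{dist}
c_j(w^{-1})=(-1)^{j+1}c_j(w),\qquad\sum_{v^g=w}c_j(v)=g^{j+1}c_j(w).
\end{equation}

In characteristic $p$, the element $c_j(w)$ is defined for all $j$ if $w\neq1$, and for $j\leq p-3$ if $w=1$. The operator $U\,d/dU$ kills $U^p$. Applying it $j$ times to $(U^p-1)/(U-1)$, we find
\begin{equation}\label{mir}
M_{j+1}(w)=(w^p-1)\,c_j(w)\qquad(j\geq1,\ w\in\overline\F_p\setminus\{0,1\}).
\end{equation}
Since $M_p(w)=(w^p-w)/(w-1)$, it follows that
\begin{equation}\label{top}
c_{p-1}(w)=0\qquad(w\in\F_p\setminus\{0,1\}).
\end{equation}
Since $c_a(1)=0$ for even $a$, the congruences $\KK$ read
\begin{equation}\label{kum}
c_a(1)\,c_b(t)=0\qquad(a\geq0,\ b\geq1,\ a+b=p-2).
\end{equation}

To pass from characteristic zero to characteristic $p$, we lift each element of $\overline\F_p^\times$ to a root of unity of order prime to $p$ in the ring $W$ of Witt vectors of $\overline\F_p$. If $w\neq1$ is such a root, $w-1$ is a unit, so $c_j(w)\in W$. For example, if $p\nmid g$, formula (\ref{dist}) gives
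$$\sum_{\xi\in\mu_g\setminus\{1\}}c_{p-2}(\xi)=(g^{p-1}-1)\frac{B_{p-1}}{p-1}.$$
As $pB_{p-1}\equiv-1$ mod $p$, we obtain in $\overline\F_p$
\begin{equation}\label{fq}
\sum_{\xi\in\mu_g\setminus\{1\}}c_{p-2}(\xi)=q_p(g).
\end{equation}

\subsection{The sums $S_j$ and $T_j$.}

Let $H$ be a positive integer or $\infty$. Let $K$ be an algebraically closed field whose characteristic is $0$ or at least $H+3$, and let $t\in K\setminus\{0,1,-1\}$. Write $\Gamma_H$ for the set of $w\in K$, $w\neq1$, such that $w^n\in\{1,t\}$ for some positive integer $n\leq H$. Given functions $z_j:\Gamma_H\to K$, indexed by the integers $0\leq j\leq H$, put
\begin{align*}
S_j(m,n)&=\sum_{\xi\in\mu_m\setminus\{1\}}\bigl(c_j(t\xi^{-n})-c_j(t)\bigr)z_j(\xi)&&(1\leq m\leq H,\ n\in\Z),\\
T_j(m,n)&=\sum_{\eta^n=t}c_j(\eta^m)\,z_j(\eta)&&(m\geq1,\ 1\leq n\leq H).
\end{align*}

\begin{defi}
The pair $(t,(z_j))$ is a Kummer system of height $H$ if the following relations hold for all integers $0\leq k\leq H$.

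\noindent{\rm(P)} For every root of unity $\xi\neq1$ of order at most $H$,
$$z_k(\xi^{-1})=(-1)^kz_k(\xi).$$

\noindent{\rm(D)} If $w\neq1$, $w^n\in\{1,t\}$ and $gn\leq H$, with $g,n\geq1$, then
$$\sum_{v^g=w}z_k(v)=g^{-k}z_k(w).$$

\noindent{\rm(R)} For coprime positive integers $m,n\leq H$,
$$n^{k+1}S_k(m,n)=\sum_{j=0}^k\binom kj m^{j+1}T_j(m,n).$$
\end{defi}

The case $k=0$ of (R) is a form of the relation used by Frobenius and Pollaczek.

\subsection{The system attached to a solution of Kummer's congruences.}

\begin{prop}\label{sys}
Let $t\in\F_p$ be a solution of $\KK$. The functions $z_j(w)=c_{p-2-j}(w)$ form with $t$ a Kummer system of height $p-3$ over $\overline\F_p$.
\end{prop}

\begin{proof}
Relations (P) and (D) follow from (\ref{dist}). For (R) we use a partial fraction expansion of the kind that underlies the reciprocity laws for Dedekind sums (cf.\ [8]). We work over the fraction field of $W$, with $t$ lifted to a root of unity.

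Let $u,v$ be indeterminates. The function $U\mapsto C(u^mU^m)\,C(tv^nU^n)$ has simple poles at $U=1/(\xi u)$ for $\xi^m=1$ and at $U=1/(\eta v)$ for $\eta^n=t$. It is therefore a constant plus a linear combination of the $C(\xi uU)$ and $C(\eta vU)$. The coefficients are read off at the poles. The constant is $1/4$, as one sees by adding the values at $0$ and $\infty$. At $U=1$ we get
\begin{align*}
C(u^m)\,C(tv^n)=\frac14&+\frac1m\sum_{\xi^m=1}C\bigl(t\xi^{-n}(v/u)^n\bigr)C(\xi u)\\
&-\frac1n\sum_{\eta^n=t}C\bigl(\eta^m(v/u)^m\bigr)C(\eta v).
\end{align*}
Subtract $C(t)C(u^m)=\frac1m\sum_\xi C(t)C(\xi u)$, and put $u=e^X$, $v=e^{X+Y}$. The identity becomes $E_0=\frac14+E_1-E_2$, with
\begin{align*}
E_0&=C(e^{mX})\bigl(C(te^{n(X+Y)})-C(t)\bigr),\\
E_1&=\frac1m\sum_{\xi^m=1}\bigl(C(t\xi^{-n}e^{nY})-C(t)\bigr)\,C(\xi e^X),\\
E_2&=\frac1n\sum_{\eta^n=t}C(\eta^me^{mY})\,C(\eta e^{X+Y}).
\end{align*}
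Each $XYE_i$ is a power series. Fix $0\leq k\leq p-3$, and let $e_i$ be the coefficient of $X^{p-2-k}Y^k$ in $E_i$, multiplied by $k!\,(p-2-k)!$. Then $e_0=e_1-e_2$. We compute the three terms with (\ref{exp}).

The number $e_0$ is a linear combination, with $p$-integral coefficients, of $c_{p-1}(t)$ and of the products appearing in (\ref{kum}). So $e_0\equiv0$ mod $p$.

If $k=0$, the term $\xi=1$ contributes nothing to $e_1$, and $e_1$ reduces to $S_0(m,n)/m$. If $k\geq1$, formula (\ref{dist}) gives
$$e_1\equiv\frac{n^k}{m}\Bigl(S_k(m,n)+m^{p-1-k}c_k(t)\,c_{p-2-k}(1)\Bigr),$$
and the last product vanishes by (\ref{kum}). In both cases $e_1\equiv n^kS_k(m,n)/m$.

In $E_2$ we have $\eta\neq1$, so only the first factor can have a pole. This happens when $\eta^m=1$, and the pole then contributes a $p$-integral multiple of $c_{p-1}(\eta)$. As $m$ and $n$ are coprime, such an $\eta$ is a power of $t$, so the contribution vanishes mod $p$ by (\ref{top}). The other terms give
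$$e_2\equiv\frac1n\sum_{j=0}^k\binom kj m^jT_j(m,n).$$
Multiplying $e_1\equiv e_2$ by $mn$, we obtain (R).
\end{proof}

\section{Study of a family of determinants.}

Let $t\in\C\setminus\{0,1,-1\}$ and $n\geq1$. Write $t=e^{2\pi i\tau}$ and $\eta_r=e^{2\pi i(\tau+r)/n}$, and put
$$\Delta_{n,j}=\det\bigl(c_j(\eta_r^m)\bigr)_{1\leq m,r\leq n}.$$
This section proves the following statement.

\begin{prop}\label{det}
The set of $j\geq0$ such that $\Delta_{n,j}=0$ has density zero.
\end{prop}

In 2.1 we expand $\Delta_{n,j}$ as an infinite power sum, and show that it suffices to exclude a complete cancellation of its terms. We exclude it in 2.2 when $\tau$ is irrational and in 2.3 when $\tau$ is rational.

\subsection{Reduction to power sums.}

\begin{lemma}\label{pow}
Let $(\lambda_\iota)$ be a countable family of nonzero complex numbers with $\sum|\lambda_\iota|^2<\infty$. Suppose that the group they generate contains no root of unity other than $\pm1$. Let $\varepsilon_\iota=\pm1$, let $e\in\{0,1\}$, and put
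$$D(s)=\sum_\iota\varepsilon_\iota\lambda_\iota^s\quad(s=2,3,\dots),\qquad a_\nu=\sum_{\lambda_\iota^2=\nu}\varepsilon_\iota\lambda_\iota^e\quad(\nu\in\C^\times).$$
If the $a_\nu$ are not all zero, the set of $l\geq1$ with $D(2l+e)=0$ has density zero.
\end{lemma}

\begin{proof}
We have $D(2l+e)=\sum a_\nu\nu^l$ and $\sum|a_\nu\nu|<\infty$. Among the $\nu$ with $a_\nu\neq0$, let $\nu_1,\dots,\nu_h$ be those of largest modulus. They exist and are finite in number, because $\lambda_\iota\to0$. By dominated convergence,
$$\nu_1^{-l}D(2l+e)=\sum_{i=1}^ha_{\nu_i}(\nu_i/\nu_1)^l+o(1).$$
The $\lambda_\iota^2$ generate a torsion-free group. Hence the $\nu_i/\nu_1$ generate a free abelian subgroup of the unit circle; let $\omega_1,\dots,\omega_d$ be a basis. The finite sum above equals $\Phi(\omega_1^l,\dots,\omega_d^l)$, where $\Phi$ is a nonzero Laurent polynomial (a constant if $d=0$).

By Weyl's theorem the points $(\omega_1^l,\dots,\omega_d^l)$ are equidistributed in the $d$-dimensional torus. So, for every $\delta>0$, the upper density of the $l$ with $D(2l+e)=0$ is at most the measure of the closed set $\{|\Phi|\leq\delta\}$. This measure tends to $0$ with $\delta$, because the zero set of $\Phi$ has measure zero.
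\end{proof}

Differentiating the partial fraction expansion of the cotangent, we get, for $j\geq1$ and $y\in\C$,
$$c_j(e^{2\pi iy})=\frac{(-1)^jj!}{(2\pi i)^{j+1}}\sideset{}{'}\sum_{k\in\Z}\frac1{(y+k)^{j+1}}.$$
The prime means that a term with $y+k=0$ is omitted; by (\ref{exp}) the formula is then valid for $y\in\Z$ too. Put $y_{m,r}=m(\tau+r)/n$. We see that $\Delta_{n,j}$ is a nonzero multiple of $D(j+1)$, where
\begin{equation}\label{Ds}
D(s)=\det\Bigl(\sideset{}{'}\sum_{k\in\Z}(y_{m,r}+k)^{-s}\Bigr)_{1\leq m,r\leq n}.
\end{equation}
Expanding the determinant gives $D(s)=\sum\varepsilon_\iota\lambda_\iota^s$. Here $\iota=(\sigma,k_1,\dots,k_n)$, where $\sigma$ is a permutation, $\varepsilon_\iota$ is the sign of $\sigma$, and
\begin{equation}\label{lam}
\lambda_\iota=\frac{n^n}{n!\,P_\iota(\tau)},\qquad P_\iota(X)=\prod_{m=1}^n\Bigl(X+\sigma(m)+\frac{nk_m}{m}\Bigr).
\end{equation}
The indices with $P_\iota(\tau)=0$ are omitted. We have $\sum|\lambda_\iota|^2<\infty$, since this is a finite sum of products of convergent series. It remains to check the other two hypotheses of Lemma \ref{pow}, for $e=0$ and $e=1$.

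\subsection{The case where $t$ has infinite order.}

Let $\zeta=e^{2\pi i/n}$ and $j\geq1$. Then $\Delta_{n,j}$ is the value at $U=e^{2\pi i\tau/n}$ of the rational function
$$F_j(U)=\det\bigl(C_j(\zeta^{mr}U^m)\bigr)_{m,r}\in\Q(\zeta)(U).$$
Since $C_j(U)=-U+O(U^2)$, the expansion of $F_j$ at $0$ begins with
$$(-1)^n\det(\zeta^{mr})\,U^{n(n+1)/2}.$$
So $F_j\neq0$. If $t$ is transcendental, it follows that $\Delta_{n,j}\neq0$ for all $j\geq1$.

Now let $t$ be algebraic and not a root of unity. The theorem of Gelfond and Schneider ([3], Chap.\ 2) states that $e^{\beta\log\alpha}$ is transcendental if $\alpha$ and $\beta$ are algebraic, $\alpha\neq0,1$ and $\beta\notin\Q$. Taking $\alpha=-1$ and $\beta=2\tau$, we see that $\tau$ is transcendental. The $\lambda_\iota$ lie in $\Q(\tau)$, whose only roots of unity are therefore $\pm1$.

For a monic polynomial $P\in\Q[X]$, put $b_P=\sum_{P_\iota=P}\varepsilon_\iota$. This is a finite sum, and it does not depend on $\tau$. If all the $b_P$ were zero, $D(2)$ would vanish for every $\tau\in\C\setminus\Q$, contradicting $F_1\neq0$. So some $b_P$ is nonzero. As $\tau$ is transcendental, distinct monic polynomials $P$ give distinct values $P(\tau)^2$. By (\ref{lam}), some $a_\nu$ is then a nonzero multiple of $b_P$, for either value of $e$. Lemma \ref{pow} applies.

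\subsection{The case of roots of unity.}

Let $\tau\in\Q$. The $\lambda_\iota$ are then rational, so the hypothesis on roots of unity holds. Suppose that all the $a_\nu$ vanish for some $e\in\{0,1\}$. For real $y$ and real $s>1$ put
$$Z_e(y,s)=\sideset{}{'}\sum_{k\in\Z}\frac{{\rm sgn}(y+k)^e}{|y+k|^s}.$$
Expanding as in (\ref{Ds}), we find
$$\det\bigl(Z_e(y_{m,r},s)\bigr)=\sum_\nu a_\nu\,\nu^{(s-e)/2}=0\qquad(s>1).$$
The function $Z_e(y,\cdot)$ is a sum or a difference of two Hurwitz zeta functions. It is thus meromorphic on $\C$, and the determinant vanishes identically. Hurwitz's formula ([1], Theorem 12.6) gives, for $s>1$,
$$Z_e(y,1-s)=\frac{4\,\Gamma(s)}{(2\pi)^s}\,f_e\Bigl(\frac{\pi s}2\Bigr)\sum_{k\geq1}\frac{f_e(2\pi ky)}{k^s},$$
where $f_0=\cos$ and $f_1=\sin$. With $\vartheta_r=2\pi(\tau+r)/n$, we deduce
\begin{equation}\label{cl}
\det\Bigl(\sum_{k\geq1}\frac{f_e(km\vartheta_r)}{k^s}\Bigr)_{1\leq m,r\leq n}=0\qquad(s>1).
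\end{equation}
Since $t^2\neq1$, we have $\eta_r\eta_{r'}\neq1$ for all $r,r'$. Hence the $\cos\vartheta_r$ are distinct and the $\sin\vartheta_r$ are nonzero.

If $e=1$, let $s\to\infty$ in (\ref{cl}). We get $\det(\sin m\vartheta_r)=0$. But $\sin m\vartheta/\sin\vartheta$ is a polynomial of degree exactly $m-1$ in $\cos\vartheta$, so this determinant is a nonzero multiple of the Vandermonde determinant of the $\cos\vartheta_r$. This is a contradiction.

If $e=0$, all the entries of the row $m=n$ in (\ref{cl}) equal $\sum_k\cos(2\pi k\tau)k^{-s}$. This Dirichlet series has a nonzero coefficient, so it does not vanish for large $s$. Divide the row by it and let $s\to\infty$. We get $\det(\cos m\vartheta_r)=0$, where now $0\leq m\leq n-1$. As $\cos m\vartheta$ has degree exactly $m$ in $\cos\vartheta$, this is again a contradiction.

So Lemma \ref{pow} applies, and Proposition \ref{det} is proved.\hfill$\square$

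\section{Kummer systems in characteristic zero.}

Throughout this section $(t,(z_j))$ is a Kummer system of infinite height. Its data lie in a countable algebraically closed field of characteristic zero, which we embed in $\C$. In 3.2 we show that both sides of (R) vanish. In 3.3 we draw the consequences for the functions $z_j$.

\subsection{A lemma of G. P\'olya.}

The next lemma is a form of P\'olya's theorem on interpolation at two points [15]. We recall the proof. The support of a power series is the set of indices of its nonzero coefficients.

\begin{lemma}\label{pol}
Let $a>0$ be real, let $f\in\C[[Z]]$ and let $g=e^{aZ}f$. If the supports of $f$ and $g$ both have density zero, then $f=0$.
\end{lemma}

\begin{proof}
Suppose $f\neq0$. After dividing by a monomial, we may assume $f(0)=1$. After taking real parts of the coefficients, we may assume that $f=\sum f_iZ^i$ and $g=\sum g_iZ^i$ are real. For $d\geq1$, the polynomial
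$$Q(x)=\sum_{i=0}^df_i\frac{x^{d-i}}{(d-i)!}$$
has degree $d$. It satisfies $Q^{(d-i)}(0)=f_i$ and $Q^{(d-i)}(a)=g_i$ for $0\leq i\leq d$.

Let $\rho_k$ be the number of distinct zeros of $Q^{(k)}$ in $[0,a]$, and let $\epsilon_k$ be the number of those that are endpoints. We have $\rho_0\geq\epsilon_0$, and Rolle's theorem gives $\rho_{k+1}\geq\rho_k-1+\epsilon_{k+1}$ for $k<d$. As $\rho_d=0$, we get $\epsilon_0+\dots+\epsilon_d\leq d$. So at least $d+2$ of the $2d+2$ numbers $f_i,g_i$ $(0\leq i\leq d)$ are nonzero. This holds for every $d$, contrary to the hypothesis.
\end{proof}

\subsection{Vanishing of the sums $S_j$ and $T_j$.}

The sum $S_j(m,n)$ depends only on $n$ modulo $m$, and it is zero if $m$ divides $n$. Relation (P) gives
\begin{equation}\label{sym}
S_j(m,m-n)=(-1)^jS_j(m,n).
\end{equation}
Grouping the terms according to the value of $\xi^g$ or of $\eta^g$ and using (D), we get
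\begin{equation}\label{hom}
S_j(gm,gn)=g^{-j}S_j(m,n),\qquad T_j(gm,gn)=g^{-j}T_j(m,n).
\end{equation}
In the first sum the terms with $\xi^g=1$ are zero, so (D) is used only with $w\neq1$.

\begin{theo}\label{van}
We have $S_j(m,n)=T_j(m,n)=0$ for all $j\geq0$ and all $m,n\geq1$.
\end{theo}

\begin{proof}
We argue by induction on $m$, for all $n$ and $j$ at once. By (\ref{hom}) we may assume that $n$ is prime to $m$. The relations (R) are triangular in the $T_j(m,n)$, so it suffices to show that all the $S_k(m,n)$ vanish. This is clear for $m=1$. Let $m\geq2$. By periodicity we may assume $1\leq n<m$. Put $n'=m-n$.

By the induction hypothesis,
$$\sum_{\eta^n=t}c_j(\eta^{m'})\,z_j(\eta)=T_j(m',n)=0\qquad(1\leq m'\leq n).$$
If $\Delta_{n,j}\neq0$, these equations force $z_j(\eta)=0$ for all $\eta$ with $\eta^n=t$, and hence $T_j(m,n)=0$. The same holds with $n'$ in place of $n$. By Proposition \ref{det}, the two series
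\begin{align*}
f(Z)&=\frac mn\sum_{j\geq0}T_j(m,n)\frac{(mZ/n)^j}{j!},\\
g(Z)&=\frac m{n'}\sum_{j\geq0}T_j(m,n')\frac{(-mZ/n')^j}{j!}
\end{align*}
therefore have supports of density zero.

Put $S(Z)=\sum_kS_k(m,n)Z^k/k!$. The relations (R) for the pair $(m,n)$ say that
$$S(Z)=e^{Z/n}f(Z).$$
By (\ref{sym}), the relations (R) for the pair $(m,n')$ say that
$$S(Z)=e^{-Z/n'}g(Z).$$
Thus $g=e^{aZ}f$ with $a=1/n+1/n'$. Lemma \ref{pol} gives $f=0$, and so $S=0$.
\end{proof}

\subsection{Description of the solutions.}

\begin{prop}\label{one}
If $q$ is a prime and $t^{q-1}\neq1$, then $\sum_{\xi\in\mu_q\setminus\{1\}}z_0(\xi)=0$.
\end{prop}

\begin{proof}
By Theorem \ref{van} and (\ref{dist}),
$$0=\sum_{n=1}^qS_0(q,n)=q\,\bigl(c_0(t^q)-c_0(t)\bigr)\sum_{\xi\in\mu_q\setminus\{1\}}z_0(\xi).$$
If $t^q\neq1$, then $c_0(t^q)\neq c_0(t)$ because $C$ is injective. If $t^q=1$, then $c_0(t^q)=0$, while $c_0(t)\neq0$ because $t\neq-1$.
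\end{proof}

The proof of the next statement uses an identity modelled on the one of Petersson and Knopp for Dedekind sums [11].

\begin{prop}\label{all}
If $t$ is not a root of unity, all the functions $z_j$ are zero.
\end{prop}

\begin{proof}
Fix $j$. We begin with the roots of $t$. For $l\geq0$, the rational function $\sum_{\eta^n=t}z_j(\eta)C_j(\eta U)$ takes the value $T_j(1+ln,n)=0$ at $U=t^l$. It has infinitely many zeros, so it is zero. Its polar part at $U=\eta^{-1}$ gives $z_j(\eta)=0$.

For the roots of unity, introduce the rational functions
$$R_{m,n}(U)=\sum_{\xi\in\mu_m\setminus\{1\}}\bigl(C_j(U\xi^{-n})-C_j(U)\bigr)z_j(\xi).$$
As in (\ref{hom}), we have $R_{gm,gn}=g^{-j}R_{m,n}$. Let $\ell$ be a prime. If $\xi\in\mu_{\ell m}\setminus\mu_m$, then $\xi^m$ has order $\ell$, and (\ref{dist}) gives
$$\sum_{b=1}^{\ell}c_j(t\xi^{-n-bm})=\ell^{j+1}c_j(t^\ell\xi^{-\ell n}).$$
We use this with $n=1$ and $n=0$, and obtain
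\begin{align*}
0&=\sum_{b=1}^\ell\bigl(S_j(\ell m,1+bm)-S_j(\ell m,bm)\bigr)\\
&=\ell\,S_j(m,1)+\ell^{j+1}\sum_{\xi\in\mu_{\ell m}\setminus\mu_m}\bigl(c_j(t^\ell\xi^{-\ell})-c_j(t^\ell)\bigr)z_j(\xi).
\end{align*}
The last sum is $R_{\ell m,\ell}(t^\ell)-R_{m,\ell}(t^\ell)$, and $S_j(m,1)=0$. Therefore
\begin{equation}\label{hec}
\ell^{-j}R_{m,1}(t^\ell)=R_{m,\ell}(t^\ell).
\end{equation}

Suppose $j\geq1$. For the infinitely many primes $\ell\equiv1$ mod $m$, formula (\ref{hec}) gives $R_{m,1}(t^\ell)=0$. So $R_{m,1}=0$, and its polar part at $U=\xi$ gives $z_j(\xi)=0$.

Suppose $j=0$, and let $a$ be prime to $m$. Using the infinitely many primes $\ell\equiv a$ mod $m$ in (\ref{hec}), we get $R_{m,1}=R_{m,a}$. The polar parts at $U=\xi^a$ give $z_0(\xi^a)=z_0(\xi)$. Thus $z_0(\xi)$ depends only on the order of $\xi$. It is zero when this order is prime, by Proposition \ref{one}. Now let the order be $qm$, with $q$ prime and $m>1$. Apply (D) with $g=q$ to an element $w$ of order $m$. The $q$-th roots of $w$ have order $m$ or $qm$, and at least one has order $qm$. By induction on the order, $z_0(\xi)=0$.
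\end{proof}

\begin{rem}
The hypotheses on $t$ in these two propositions are needed. Suppose $t^{q-1}=1$, and let $v_q$ be an extension to $\overline\Q$ of the $q$-adic valuation. Put $z_0(w)=v_q(1-w)$ and $z_j=0$ for $j\geq1$. Relations (P) and (D) are clear. The function $z_0$ depends only on the order of $w$ and vanishes unless this order is a power of $q$. Hence $T_0=0$, and $S_0(m,n)=0$ for coprime $m,n$ by (\ref{dist}). This is a Kummer system in which the sum of Proposition \ref{one} equals $1$.
\end{rem}

\section{Applications to cyclotomy.}

\subsection{Return to characteristic $p$.}

Consider a sequence of Kummer systems $(t_i,(z_{j,i}))$ over fields $K_i$, with heights tending to infinity. Fix a nonprincipal ultrafilter on the set of indices $i$; ``almost all $i$'' will refer to it. The ultraproduct $K$ of the $K_i$ is an algebraically closed field of characteristic zero. Let $t\in K$ be the class of $(t_i)$. Then $t\neq0,\pm1$.

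An element $w\neq1$ of $K$ with $w^n\in\{1,t\}$ is the class of a sequence $(w_i)$ such that $w_i\neq1$ and $w_i^n\in\{1,t_i\}$ for almost all $i$. We define $z_j(w)$ to be the class of $(z_{j,i}(w_i))$. For any $w\in K^\times$, the element $c_j(w)$ is the class of $(c_j(w_i))$, since $w=1$ exactly when $w_i=1$ for almost all $i$. Moreover, if the $g$-th roots of each $w_i$ are listed, the classes of the $g$ resulting sequences are the $g$-th roots of $w$. Each single relation (P), (D) or (R) holds for almost all $i$, and hence holds in $K$. So $(t,(z_j))$ is a Kummer system of infinite height. We call it the limit system.

\begin{proof}[Proof of Theorem \ref{A}]
If the theorem fails for $q$, there are primes $p_i\to\infty$ and solutions $t_i\in\F_{p_i}$ of $\KK$ with $t_i^{q-1}\neq1$ and $q_{p_i}(q)\neq0$. Take the limit of the systems given by Proposition \ref{sys}. It satisfies $t^{q-1}\neq1$, and $\sum_{\xi\in\mu_q\setminus\{1\}}z_0(\xi)\neq0$ by (\ref{fq}). This contradicts Proposition \ref{one}.
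\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The order of $t$ is less than $p$, so we may assume $p>N+3$. For $k,n\leq N$, the polynomials $X^n-1$ and $X^n-t$ are then separable, and $M_{p-k}(1)=0$. For $w\in\Gamma_N$, formula (\ref{mir}) gives
$$M_{p-k}(w)=(w^p-1)\,z_{k-1}(w).$$
So if the theorem fails, there are solutions $t_i\in\F_{p_i}$ of orders tending to infinity, integers $j_i<N$ and $n_i\leq N$, and elements $w_i\neq1$ with $w_i^{n_i}\in\{1,t_i\}$ and $z_{j_i,i}(w_i)\neq0$. Passing to a subsequence, we may assume that $j_i=j$ and $n_i=n$ are constant. In the limit system, $t$ is not a root of unity and $z_j\neq0$. This contradicts Proposition \ref{all}.
\end{proof}

\begin{rem}\label{eff}
The same argument, with all $K_i=\C$, shows that for given $q$ Proposition \ref{one} holds for all complex Kummer systems of some finite height $H$. For each $H$ this is a first-order statement about algebraically closed fields. Elimination of quantifiers decides it and, when it is true in characteristic zero, bounds the characteristics in which it fails. Trying $H=q,q+1,\dots$ thus computes a value of $p_0(q)$. One computes $c(N)$ in the same way, adding the hypothesis that $t^h\neq1$ for $1\leq h\leq H$.
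\end{rem}

\subsection{Harmonic sums, Bernoulli numbers and units.}

\begin{proof}[Proof of Corollary \ref{Cc}]
We may assume $N\geq2$. We apply Theorem \ref{B}, noting that $p$ is large because the order of $t$ is.

a) By (\ref{mir}), $c_{p-2}(\xi)=0$ for $\xi\in\mu_n\setminus\{1\}$. So $q_p(n)=0$ by (\ref{fq}).

b) We have $M_{p-k}(X)=\sum_{i=1}^{p-1}i^{-k}X^i$. Divisibility by $X^n-1$ means that the sum of the $i^{-k}$, over the $0<i<p$ in any one class modulo $n$, is zero. The map $x\mapsto i=nx-ap$ sends the integers of the given interval bijectively onto such a set, and $i^{-k}\equiv n^{-k}x^{-k}$ mod $p$.

c) By (\ref{mir}) and (\ref{dist}),
$$0=c_{p-k-1}(-1)=(2^{p-k}-1)\frac{B_{p-k}}{p-k}.$$
The first factor equals $2^{1-k}-1$ in $\F_p$, and is nonzero if $p>2^N$.

d) The binomial formula gives $(1-X)^p\equiv1-X^p-pM_{p-1}(X)$ mod $p^2$. Hence $(1-\xi)^p\equiv1-\xi^p$ mod $p^2A$ for $\xi\in\mu_n$. Let $\varphi$ be the automorphism $\zeta_n\mapsto\zeta_n^p$ of $A\otimes\Z_p$, and let $f$ be its order. The units $u$ of $A\otimes\Z_p$ with $u^p\equiv\varphi(u)$ mod $p^2$ form a group. This group contains the $\pm\xi$ and the $1-\xi$ for $\xi\neq1$, so it contains the circular units. Each of its elements satisfies $u^{p^f-1}\equiv1$ mod $p^2$. So $u^{p^f-1}$ is a $p$-th power in $(A\otimes\Z_p)^\times$, and hence so is $u$.

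The circular units have finite index in $A^\times$ ([21], Chap.\ 8). For large $p$, this index and the class number of $A$ are prime to $p$. By [10], \S2, the group $K_1(A;\Z/p)$ is an extension of the $p$-torsion of the class group by $A^\times/A^{\times p}$. It is therefore generated by circular units, and d) follows.
\end{proof}

\subsection{Link with the equation $(x^p-y^p)/(x-y)=z^p$.}

Corollary \ref{D} follows from Theorem \ref{A} and the next proposition. The proposition is essentially Kummer's ([16], Lecture VII). We recall its proof to make clear that Fermat's equation is not needed.

\begin{prop}
Let $x,y$ be coprime integers such that $p\nmid xy(x^2-y^2)$ and $(x^p-y^p)/(x-y)$ is a $p$-th power. Then $t=y/x\in\F_p$ is a solution of $\KK$.
\end{prop}

\begin{proof}
Clearly $t\neq0,\pm1$. Put $\zeta=\zeta_p$ and $\alpha=x-y\zeta$, and let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$. The conjugates of $\alpha$ are pairwise coprime and prime to $p$. So $\alpha$ generates the $p$-th power of an ideal of $\Z[\zeta]$. Let $b>0$ be a primitive root modulo $p$. By Stickelberger's theorem ([21], Chap.\ 6), the element
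$$\theta=\sum_{a=1}^{p-1}\lfloor ab/p\rfloor\,\sigma_a^{-1}$$
annihilates the class group. Hence $\alpha^\theta=u\beta^p$, with $u$ a unit and $\beta\in\Z[\zeta]$ prime to $p$.

Let $k$ be odd, $3\leq k\leq p-2$, and let $\ell_k$ be Kummer's logarithmic derivative ([10], 4.4). It is a homomorphism from the elements prime to $p$ to $\F_p$, and $\ell_k(\sigma_a\gamma)=a^k\ell_k(\gamma)$. It vanishes on $\zeta$ and on real elements, hence on all units. Its definition gives $\ell_k(\alpha)=c_{k-1}(t)$. Applying it to $\alpha^\theta$, we get
$$c_{k-1}(t)\sum_{a=1}^{p-1}\lfloor ab/p\rfloor\,a^{-k}=0.$$
Put $h=p-k$. Voronoi's congruence ([9], Chap.\ 15) states that
$$(b^h-1)B_h\equiv h\,b^{h-1}\sum_{a=1}^{p-1}\lfloor ab/p\rfloor\,a^{h-1}\pmod p.$$
Here $a^{h-1}\equiv a^{-k}$ and $b^h\not\equiv1$. So $B_{p-k}\,c_{k-1}(t)=0$, which is $\KK$ by (\ref{mir}).
\end{proof}

\bigskip
\noindent{\bf Bibliography}

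{\parindent=0pt\parskip=6pt

[1] Apostol T., {\sl Introduction to analytic number theory}, Springer, New York, 1976.

[2] Bachmann H., There are infinitely many non-Wolstenholme and non-Wieferich primes, arXiv:2612.09531, 2026.

[3] Baker A., {\sl Transcendental number theory}, Cambridge University Press, 1975.

[4] Cik\'anek P., A special extension of Wieferich's criterion, {\sl Math. Comp.}, {\bf 62}, 1994, pp. 923--930.

[5] Dilcher K. \& Skula L., A new criterion for the first case of Fermat's last theorem, {\sl Math. Comp.}, {\bf 64}, 1995, pp. 363--392.

[6] Frobenius G., \"Uber den Fermatschen Satz III, {\sl Sitzungsber. Preuss. Akad. Wiss.}, 1914, pp. 653--681.

[7] Granville A. \& Monagan M., The first case of Fermat's last theorem is true for all prime exponents up to 714,591,416,091,389, {\sl Trans. Amer. Math. Soc.}, {\bf 306}, 1988, pp. 329--359.

[8] Hall R., Wilson J. \& Zagier D., Reciprocity formulae for general Dedekind--Rademacher sums, {\sl Acta Arith.}, {\bf 73}, 1995, pp. 389--396.

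[9] Ireland K. \& Rosen M., {\sl A classical introduction to modern number theory}, 2nd ed., Springer, New York, 1990.

[10] Karoubi M. \& Lambre T., Quelques classes caract\'eristiques en th\'eorie des nombres, arXiv preprint, June 2000.

[11] Knopp M., Hecke operators and an identity for the Dedekind sums, {\sl J. Number Theory}, {\bf 12}, 1980, pp. 2--9.

[12] Krasner M., Sur le premier cas du th\'eor\`eme de Fermat, {\sl C. R. Acad. Sci. Paris}, {\bf 199}, 1934, pp. 256--258.

[13] Ogarko V., More than one third of primes are non-Wieferich, arXiv:2612.36233, 2026.

[14] Pollaczek F., \"Uber den grossen Fermat'schen Satz, {\sl Sitzungsber. Akad. Wiss. Wien}, {\bf 126}, 1917, pp. 45--59.

[15] P\'olya G., Bemerkung zur Interpolation und zur N\"aherungstheorie der Balkenbiegung, {\sl Z. Angew. Math. Mech.}, {\bf 11}, 1931, pp. 445--449.

[16] Ribenboim P., {\sl 13 lectures on Fermat's last theorem}, Springer, New York, 1979.

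[17] Skula L., Fermat's last theorem and the Fermat quotients, {\sl Comment. Math. Univ. St. Pauli}, {\bf 41}, 1992, pp. 35--54.

[18] Sun Z.-H. \& Sun Z.-W., Fibonacci numbers and Fermat's last theorem, {\sl Acta Arith.}, {\bf 60}, 1992, pp. 371--388.

[19] Suzuki J., On the generalized Wieferich criteria, {\sl Proc. Japan Acad. Ser. A}, {\bf 70}, 1994, pp. 230--234.

[20] Terjanian G., Sur la loi de r\'eciprocit\'e des puissances $l$-\`emes, {\sl Acta Arith.}, {\bf 54}, 1989, pp. 87--125.

[21] Washington L., {\sl Introduction to cyclotomic fields}, 2nd ed., Springer, New York, 1997.

[22] Wiles A., Modular elliptic curves and Fermat's last theorem, {\sl Ann. of Math.}, {\bf 141}, 1995, pp. 443--551.

}

\end{document}
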